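\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Instability for 4NLS without symmetry]{Strong instability of ground states to a fourth order Schr\"odinger equation without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every ground state of the focusing biharmonic NLS with nonlinearity $|\psi|^{2\sigma}\psi$ in $\R^N$ is unstable by blow-up in finite time when $N\sigma>14/3$ and $\sigma$ is energy-subcritical. No symmetry is assumed, and $N=1$ is allowed. For radial ground states in dimension $N\ge2$ this settles the last open case, $\sigma>4$. The result follows from a blow-up criterion for nonradial data below the ground state level. We also show that this criterion fails near the mass-critical power in dimension one, where we construct travelling waves of negative energy.
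\end{abstract}
\subjclass[2020]{35Q55, 35B44, 35B35, 35C07}
\keywords{Fourth order Schr\"odinger equation; strong instability; nonradial blow-up; travelling waves.}
\maketitle

\section{Introduction}

We study the Cauchy problem
\begin{equation}\label{nls}
i\partial_t\psi-\gamma\Delta^2\psi+\mu\Delta\psi+|\psi|^{2\sigma}\psi=0,\qquad \psi(0)=u_0\in H^2(\R^N),
\end{equation}
with $\gamma>0$, $\mu\ge0$ and $4\le N\sigma<4^*$, where $4^*=4N/(N-4)$ for $N\ge5$ and $4^*=\infty$ otherwise. The equation models the effect of fourth order dispersion on self-focusing \cite{KaSh,FiIlPa}. Its standing waves $e^{i\omega t}u(x)$, $\omega>0$, are given by the solutions of
\begin{equation}\label{ell}
\gamma\Delta^2u-\mu\Delta u+\omega u=|u|^{2\sigma}u .
\end{equation}
These are the critical points of
$$
E_\omega(u)=\frac\gamma2\|\Delta u\|_2^2+\frac\mu2\|\nabla u\|_2^2+\frac\omega2\|u\|_2^2-\frac1{2\sigma+2}\|u\|_{2\sigma+2}^{2\sigma+2}.
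$$
A ground state is a nontrivial solution of least action $E_\omega$, and $d_\omega>0$ denotes this least value. The energy is $E_0$. We also need
$$
Q(u)=\gamma\|\Delta u\|_2^2+\frac\mu2\|\nabla u\|_2^2-\frac{N\sigma}{2(2\sigma+2)}\|u\|_{2\sigma+2}^{2\sigma+2},
$$
which vanishes on solutions of \eqref{ell} \cite[Lemma 2.1]{BCGJ}.

Finite time blow-up for \eqref{nls} was first proved by Boulenger and Lenzmann \cite{BoLe}, for radial data with $N\ge2$ and $\sigma\le4$. Building on their work, Bonheure, Casteras, Gou and Jeanjean \cite[Theorem 1.1]{BCGJ} proved that radial ground states are unstable by blow-up in finite time if $N\ge2$, $\sigma\le4$ and $(\mu,N\sigma)\ne(0,4)$. For the other radial cases with $N\geq2$ they obtained blow-up in finite or infinite time. The case $(\mu,N\sigma)=(0,4)$, $N\ge2$, has just been upgraded to finite time by L.~Dinh \cite[Corollary 1.2]{LD}. Further blow-up results concern radial data \cite{Di,FuZh}, cylindrically symmetric data \cite{Go}, or nonlinearities with a decaying coefficient \cite{NgDi}.

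To our knowledge, no finite time blow-up result for \eqref{nls} is available without symmetry (see \cite[Remark 1.4]{LD}), for $N=1$, or for $\sigma>4$. The symmetry restriction matters, because ground states are known to be radial only in special cases, such as $\mu\ge2\sqrt{\gamma\omega}$ \cite{BoCaSaNa} or integer $\sigma$ \cite{BoLe,LeSo}.

\begin{definition}
A solution $u$ of \eqref{ell} is unstable by blow-up in finite time if every $H^2$ neighbourhood of $u$ contains a datum $u_0$ for which the solution of \eqref{nls} has a finite maximal time of existence.
\end{definition}

Our main result is the following.

\begin{thm}\label{main}
Let $N\ge1$, $\gamma>0$, $\mu\ge0$, $\omega>0$ and $14/3<N\sigma<4^*$. Then every ground state is unstable by blow-up in finite time.
\end{thm}

It is a consequence of a criterion in which symmetry is replaced by a mild decay condition.

\begin{thm}\label{crit}
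Under the assumptions of Theorem \ref{main}, let $u_0\in H^2(\R^N)$ satisfy
\begin{equation}\label{hyp}
|x|^{2/3}u_0\in L^2(\R^N),\qquad E_\omega(u_0)<d_\omega,\qquad Q(u_0)<0 .
\end{equation}
Then the solution of \eqref{nls} blows up in finite time.
\end{thm}

If $E_0(u_0)<0$, the last two conditions in \eqref{hyp} hold for small $\omega$. Thus Theorem \ref{crit} covers all negative energy data with $|x|^{2/3}u_0\in L^2$. Together with \cite{BCGJ,LD}, Theorem \ref{main} also completes the radial problem.

\begin{thm}\label{radial}
Let $N\ge2$, $\gamma>0$, $\mu\ge0$, $\omega>0$ and $4\le N\sigma<4^*$. Then every radial ground state is unstable by blow-up in finite time.
\end{thm}

For the second order NLS, the analogue of Theorem \ref{crit} for data of finite variance holds down to the mass-critical power \cite{Gl,BeCa}. Here this is false.

\begin{thm}\label{tw}
Let $N=1$, $\gamma>0$ and $\mu=0$. There is $\sigma_0>4$ such that, for every $\sigma\in[4,\sigma_0)$, equation \eqref{nls} has a global solution $e^{it}u(x-vt)$ with $u\in H^4(\R)$ exponentially decaying and $E_0(u)<0$.
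\end{thm}

\begin{remark}
One would like to have Theorem \ref{main} for all $4\le N\sigma<4^*$, and we do not achieve this. What is left is the range $4\le N\sigma\le14/3$, for $N=1$ and for nonradial ground states if there are any. For $N\ge28$ this range contains all admissible powers. Theorem \ref{tw} does not disprove instability there, but it shows that the criterion \eqref{hyp} cannot give it in general. We do not claim that $14/3$ is optimal.
\end{remark}

We follow the scheme of Berestycki and Cazenave \cite{BeCa}, as does \cite{BCGJ}, but we do not truncate the virial $\im\int\bar\psi\,x\cdot\nabla\psi$. The difficulty is that this quantity is not the derivative of a variance: mass moves with velocity $4\gamma|\xi|^2\xi+2\mu\xi$, which is not proportional to the momentum $\xi$. The related lack of Galilean invariance is a known obstacle in scattering theory \cite{PaSh,IKN}. We add to the virial a time dependent moment of order $4/3$, which plays the role of the Riesz bivariance of \cite{BoLe}. The resulting error is a quadratic form $\cB_k$, which we bound in two ways. Completing a square shows that global solutions are bounded in $H^2$ on average. A refined variational inequality then excludes such solutions.

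That inequality combines the classical averaging over phases of Marcinkiewicz and Zygmund with anisotropic dilations. Such dilations were used for nonradial scattering by Inui, Komada and Nishimura \cite{IKN}. Our last step is an average in logarithmic time, a device that also appears for the second order NLS in \cite{NLS}. The waves of Theorem \ref{tw} consist of two pulses in phase quadrature. For multi-pulses in fourth order equations see \cite{BuSe,PaAc}. The idea of using analyticity in place of nondegeneracy goes back to \cite{BuSe}.

Section \ref{s2} contains the variational inequality and the modified virial. Theorems \ref{main}--\ref{radial} are proved in Section \ref{s3}, and Theorem \ref{tw} in Section \ref{s4}.

\section{Preliminary results}\label{s2}

After a dilation in $x$ we may assume that $\gamma=1$. We write $n=N\sigma$, $q=\sigma+1$, $\langle f,g\rangle=\re\int f\bar g$ and
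$$
\cL(u)=\|\Delta u\|_2^2+\mu\|\nabla u\|_2^2+\omega\|u\|_2^2,\qquad W(u)=q^{-1}\|u\|_{2q}^{2q},\qquad K=4Q .
$$
Thus $2E_\omega=\cL-W$ and
\begin{equation}\label{K}
\begin{split}
K(u)&=4\|\Delta u\|_2^2+2\mu\|\nabla u\|_2^2-nW(u)\\
&=2nE_0(u)-(n-4)\|\Delta u\|_2^2-(n-2)\mu\|\nabla u\|_2^2 .
\end{split}
\end{equation}
The Fourier transform is unitary.

\subsection{The ground state level and an invariant set}
By \cite[Proposition 4.1]{Pa} (see also \cite{LiZh}), problem \eqref{nls} has a unique maximal solution $\psi\in C([0,T^*);H^2)$. It conserves $\|\psi\|_2$ and $E_0(\psi)$, and $\|\Delta\psi(t)\|_2\to\infty$ as $t\to T^*$ if $T^*<\infty$.

By concentration compactness (see \cite{BoNa,BoCaSaNa}), $S=\inf\cL(u)/\|u\|_{2q}^2$ is attained, and normalized minimizing sequences are precompact up to translations. The ground states are therefore the minimizers with $\cL(u)=\|u\|_{2q}^{2q}$. With $W_*=2d_\omega/\sigma$ this gives
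\begin{equation}\label{sob}
\cL(u)\ge S\|u\|_{2q}^2=qW_*\big(W(u)/W_*\big)^{1/q}\qquad\text{for all }u\in H^2 .
\end{equation}

\begin{lem}\label{inv}
Assume that $\eta:=2(d_\omega-E_\omega(u_0))>0$ and $Q(u_0)<0$. Then $W(\psi(t))\ge W_*+\eta$ on $[0,T^*)$.
\end{lem}

\begin{proof}
By \eqref{sob}, $W(u)=W_*$ implies $E_\omega(u)\ge d_\omega$. Let $u_\lambda=\lambda^{N/2}u_0(\lambda\,\cdot)$. For $\lambda\ge1$ we have $2\lambda\partial_\lambda E_\omega(u_\lambda)=K(u_\lambda)\le\lambda^4K(u_0)<0$. Hence $W(u_\lambda)=\lambda^nW(u_0)$ differs from $W_*$ for all $\lambda\geq1$, that is, $W(u_0)>W_*$. By continuity $W(\psi(t))>W_*$. Then $\cL(\psi)\ge qW_*$, and $W(\psi)=\cL(\psi)-\sigma W_*+\eta\ge W_*+\eta$.
\end{proof}

\subsection{A refined variational inequality}
For a real vector field $k$ on $\R^N$ we set
$$
\cB_k(u)=2\im\int(k\cdot\nabla\bar u)\Delta u-4\im\int|k|^2\bar u\,k\cdot\nabla u-2\int|k|^4|u|^2 .
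$$
Expanding the square and integrating by parts once, we find
\begin{align*}
\tfrac12\|\Delta u\|_2^2-\cB_k(u)={}&\tfrac12\big\|\Delta u-2ik\cdot\nabla u+2|k|^2u\big\|_2^2\\
&+2\int\big(|k|^2|\nabla u|^2-|k\cdot\nabla u|^2\big)+2\re\int\bar u\,\nabla|k|^2\cdot\nabla u .
\end{align*}
Therefore, whenever $|k|^2u$ and $|k|\nabla u$ belong to $L^2$,
\begin{equation}\label{square}
\cB_k(u)\le\tfrac12\|\Delta u\|_2^2+2\big\|\nabla|k|^2\big\|_\infty\|u\|_2\|\nabla u\|_2 .
\end{equation}

This bound is too weak near the ground states. To improve it we use that almost minimizers of $S$ are almost real, up to a phase. Let $m_q$ be the $L^q$ norm of $1+\cos\phi$ for the probability measure $d\phi/2\pi$, and let $\delta=1-1/m_q\in(0,1/2]$.

\begin{lem}\label{phase}
Let $\ell$ be an even function with $0\le\ell(\xi)\le C\langle\xi\rangle^4$, and put $\ell[u]=\int\ell|\hat u|^2$. Assume that $\ell[u]\ge c\|u\|_{2q}^2$ on $H^2$. Then each $u\in H^2$ can be written $u=e^{i\phi_0}(u_1+iu_2)$, with $u_1,u_2$ real, in such a way that
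$$\ell[u]-2\delta\,\ell[u_2]\ge c\|u\|_{2q}^2 .$$
Moreover, $(N+1)\delta\ge2/3$ if $n>14/3$.
\end{lem}

\begin{proof}
Choose $\phi_0$ so that $\ell[u_2]$ is minimal. Then $u_1,u_2$ are orthogonal for $\ell$, and $\ell[u_1]\ge\ell[u_2]$. The functions $w_\phi=u_1\cos\phi+u_2\sin\phi$ thus satisfy
$$c\|w_\phi\|_{2q}^2\le\ell[w_\phi]=(\ell[u_1]-\ell[u_2])\cos^2\phi+\ell[u_2].$$
Take the $L^q(d\phi/2\pi)$ norm of both sides. The norm of $\cos^2\phi$ is $m_q/2$, and by Fubini's theorem that of $\|w_\phi\|_{2q}^2$ is $\|u\|_{2q}^2\,m_q/2$. Hence
$$c\|u\|_{2q}^2\le\ell[u_1]-\ell[u_2]+2(1-\delta)\ell[u_2]=\ell[u]-2\delta\,\ell[u_2].$$

The last claim reads $m_q\ge1+2/(3N+1)$. For $N=1,2,3$ we have $q\ge5,3,2$ respectively, and
$$m_5^5=\tfrac{63}8>(\tfrac32)^5,\qquad m_3^3=\tfrac52>(\tfrac97)^3,\qquad m_2^2=\tfrac32>(\tfrac65)^2 .$$
The mean of $(1+\cos\phi)\log(1+\cos\phi)$ is $1-\log2>3/10$. So for $N\ge4$ Jensen's inequality gives
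$$m_q\ge e^{3\sigma/(10q)}\ge1+\frac3{10}\cdot\frac{14}{14+3N}\ge1+\frac2{3N+1}.\qedhere$$
\end{proof}

\begin{prop}\label{var}
Let $14/3<n<4^*$. For every constant vector $k$, every $\tau\in(0,1)$ and every $u\in H^2$,
\begin{equation}\label{varin}
\frac{1-\tau}n\Big(4\|\Delta u\|_2^2+2\mu\|\nabla u\|_2^2+\cB_k(u)\Big)\le\cL(u)-\tau^{1/q}S\|u\|_{2q}^2 .
\end{equation}
\end{prop}

\begin{proof}
We may assume that $k=|k|e_1$. Put $z=\xi_1^2/|\xi|^2$ and
$$
\alpha=\frac{n-4+4\tau}n,\quad a=\frac{n\alpha}{1-\tau},\quad \rho=1-\frac{\tau^{4/n}}\alpha,\quad R=1-(1-\rho)^N,\quad X=\frac{\rho+zR}2 .
$$
The inequality of arithmetic and geometric means gives
$$
n\alpha-\tfrac23(1-\sqrt\tau)^2=(n-\tfrac{14}3)+\tfrac43\sqrt\tau+\tfrac{10}3\tau\ge n\tau^{4/n},
$$
so that $n\alpha\rho\ge\frac23(1-\sqrt\tau)^2$. Also $n\alpha\ge\frac23+4\tau\ge\frac47(1+\sqrt\tau)^2$ by the Cauchy--Schwarz inequality. Hence $\rho,R,X\in(0,1)$ and
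\begin{equation}\label{821}
a^2\rho\ge 8/21 .
\end{equation}

The matrices $D_0=\tau^{1/n}I$ and $D_1=\alpha^{1/4}\operatorname{diag}((1-\rho)^{N/4},1,\dots,1)$ have determinant $\tau^{1/\sigma}$. Applying \eqref{sob} to $(\det D_j)^{1/2}u(D_jx)$, we get
$$\int\big(|D_j\xi|^4+\mu|D_j\xi|^2+\omega\big)|\hat u|^2\ge\tau^{1/q}S\|u\|_{2q}^2,\qquad j=0,1 .$$
We have $|D_0\xi|^4=\alpha(1-\rho)|\xi|^4$ and, by convexity, $|D_1\xi|^4\le\alpha(1-zR)|\xi|^4$. Also $|D_j\xi|^2\le\frac{1+\alpha}2|\xi|^2$. Averaging over $j$, we see that Lemma \ref{phase} applies to
$$\ell(\xi)=\alpha(1-X)|\xi|^4+\tfrac{1+\alpha}2\mu|\xi|^2+\omega,\qquad c=\tau^{1/q}S .$$
Since
$$\cL(u)-\frac{1-\tau}n\big(4\|\Delta u\|_2^2+2\mu\|\nabla u\|_2^2\big)=\ell[u]+\alpha\int X|\xi|^4|\hat u|^2,$$
it suffices to prove, for $u=u_1+iu_2$ with $u_1,u_2$ real, that
\begin{equation}\label{goal}
\cB_k(u)\le\int|\xi|^4\big(y_1|\hat u_1|^2+y_2|\hat u_2|^2\big),
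\end{equation}
where $y_1=aX$ and $y_2=a(X+2\delta(1-X))$.

The symbol of $\cB_k$ is $o(\xi)-2|k|^4$, where $o(\xi)=2(|\xi|^2-2|k|^2)\,k\cdot\xi$ is odd. From $(|\xi|^2\pm2|k||\xi|-2|k|^2)^2\ge0$ we get $|o(\xi)|\le\sqrt z\,(2|k|^4+\frac12|\xi|^4)$. As $|\hat u_1|$ and $|\hat u_2|$ are even,
$$
\cB_k(u)\le\int\Big(2|o||\hat u_1||\hat u_2|-2|k|^4\big(|\hat u_1|^2+|\hat u_2|^2\big)\Big)\le\int\sqrt z\,|\xi|^4|\hat u_1||\hat u_2| .
$$
So \eqref{goal} follows once we know that $4y_1y_2\ge z$. Now $X^2\ge z\rho R$ and $2X\ge z(\rho+R)$, while
$$R/\rho=\sum_{j=0}^{N-1}(1-\rho)^j\ge1+(N-1)(1-R).$$
Using Lemma \ref{phase} and \eqref{821}, we conclude that
$$
y_1y_2=a^2\big((1-2\delta)X^2+2\delta X\big)\ge za^2\rho\big(R+(N+1)\delta(1-R)\big)\ge\frac8{21}\cdot\frac23\,z\ge\frac z4 .\qedhere
$$
\end{proof}

\subsection{A modified virial}
In this subsection $|x|^{2/3}u_0\in L^2$. Identities in time are understood in integrated form.

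\begin{lem}\label{ident}
The functions $\langle x\rangle^{2/3}\psi$ and $\langle x\rangle^{1/3}\nabla\psi$ belong to $L^\infty_{loc}([0,T^*);L^2)$. The virial $M(t)=\im\int\bar\psi\,x\cdot\nabla\psi$ satisfies $M'=K(\psi)$. If $F(t,x)$ is real and smooth, with $|F|+|\partial_tF|\le C\langle x\rangle^{4/3}$, $|\nabla F|\le C\langle x\rangle^{1/3}$ and $|\nabla^2F|\le C$, then
\begin{equation}\label{mass}
\begin{split}
\frac d{dt}\int F|\psi|^2={}&\int\partial_tF|\psi|^2+\im\int\big(4\nabla F\cdot\nabla\bar\psi+2\bar\psi\Delta F\big)\Delta\psi\\
&+2\mu\im\int\bar\psi\,\nabla F\cdot\nabla\psi .
\end{split}
\end{equation}
\end{lem}

\begin{proof}
If $F$ and its derivatives are bounded, \eqref{mass} follows from $\psi\in C(H^2)\cap C^1(H^{-2})$. Take $F=h^2$ with $h=\langle x\rangle^{2/3}/(1+\epsilon\langle x\rangle^{2/3})$. Uniformly in $\epsilon\in(0,1)$ we have $|\nabla h|\le1$, $|\nabla F|\le Ch^{1/2}$ and $|\Delta F|\le C$. Moreover
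$$\int h|\nabla\psi|^2\le\|h\psi\|_2\|\Delta\psi\|_2+\|\psi\|_2\|\nabla\psi\|_2 .$$
Gronwall's lemma and the limit $\epsilon\to0$ give the first claim. Then \eqref{mass} follows in general by truncation and dominated convergence.

Next we check that $\nabla\psi\in L^r_{loc}(L^{2q})$ for $r=8q/n>2$. On a short interval $I=[t_0,t_1]$, the Strichartz estimates \cite[Section 3]{Pa} for $w=\psi(\cdot+y)-\psi$ give
$$\|w\|_{L^r(I;L^{2q})}\le C\|w(t_0)\|_2+C|I|^{1-2/r}\|w\|_{L^r(I;L^{2q})}.$$
The left side is thus $O(|y|)$, as required.

Let $Z\in C_c^\infty(\R^N;\R^N)$ and $\mathcal D=Z\cdot\nabla+\frac12\dv Z$. Then
$$
\frac d{dt}\im\int\bar\psi\,Z\cdot\nabla\psi=\big\langle[\Delta^2-\mu\Delta,\mathcal D]\psi,\psi\big\rangle-\frac\sigma q\int\dv Z\,|\psi|^{2q}.
$$
To justify this, compute with a mollification of $\psi$ in $x$ and pass to the limit. The commutator is a continuous form on $H^2$, and the nonlinear term converges because $\nabla\psi\in L^1_{loc}(L^{2q})$. Finally take $Z=x\chi(\epsilon x)$, with $\chi=1$ near the origin, and let $\epsilon\to0$. Since $|x||\psi||\nabla\psi|\in L^1$, we obtain $M'=K(\psi)$.
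\end{proof}

Fix $\eps\in(0,1]$ and set $\nu=\mu+\eps$. Define $\kappa:\R^N\to\R^N$ and $\Phi\ge0$ by
$$
\big(4|\kappa(s)|^2+\nu\big)\kappa(s)=s,\qquad\Phi=\tfrac32|\kappa|^4+\tfrac\nu4|\kappa|^2 .
$$
Both are smooth, $\nabla\Phi=\kappa/2$, $|\kappa|\le|s|^{1/3}$ and $|D\kappa|\le(4|\kappa|^2+\nu)^{-1}$. In particular
\begin{equation}\label{lip}
\kappa,\ |\kappa|^2,\ |\kappa|^2\kappa\ \text{ are Lipschitz on }\R^N,\qquad\big|\nabla|\kappa|^4\big|\le|\kappa| .
\end{equation}

\begin{lem}\label{mono}
Let $\beta(t)>0$ be affine with slope $b\in[-1,1]$. Let $A=(4-b)/3$, and let $\theta>0$ solve $\theta'=-A\theta/\beta$. Set
$$k=\kappa(x/\beta),\qquad V=\int\Phi(x/\beta)|\psi|^2,\qquad Y=\theta\,(M+A\beta V).$$
Then
$$
\frac{Y'}\theta\le K(\psi)+A\Big(\cB_k(\psi)+3\eps\|\nabla\psi\|_2^2-\frac\eps{12}\|k\psi\|_2^2+\frac{C_\eps}\beta\|\psi\|_2\|\Delta\psi\|_2\Big).
$$
\end{lem}

\begin{proof}
We have $Y'/\theta=K(\psi)+A\big(\beta V'-M/\beta+(b-A)V\big)$. By \eqref{mass},
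\begin{align*}
\beta V'={}&-b\int\big(2|k|^4+\tfrac\nu2|k|^2\big)|\psi|^2+2\im\int(k\cdot\nabla\bar\psi)\Delta\psi\\
&+\mu\im\int\bar\psi\,k\cdot\nabla\psi+\im\int(\dv k)\bar\psi\Delta\psi ,
\end{align*}
while $M/\beta=\im\int(4|k|^2+\nu)\bar\psi\,k\cdot\nabla\psi$. Since $-2b+\frac32(b-A)=-2$, it follows that
\begin{align*}
\beta V'-\frac M\beta+(b-A)V={}&\cB_k(\psi)-\frac\nu4(b+A)\|k\psi\|_2^2\\
&-\eps\im\int\bar\psi\,k\cdot\nabla\psi+\im\int(\dv k)\bar\psi\Delta\psi .
\end{align*}
We conclude using $\nu(b+A)/4\ge\eps/6$, $|\dv k|\le C_\eps/\beta$ and Young's inequality.
\end{proof}

\section{Proof of Theorems \ref{main}, \ref{crit} and \ref{radial}}\label{s3}

\begin{proof}[Proof of Theorem \ref{crit}]
Assume by contradiction that $T^*=\infty$. Constants may depend on $u_0$. We proceed in three steps.

\medskip\noindent
{\bf First step:} There is $C_0$ such that
\begin{equation}\label{avg}
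\int_0^T\|\psi(t)\|_{H^2}^2\,dt\le C_0T\qquad\text{for all }T\ge1 .
\end{equation}
Since $n>14/3$, we can fix $b\in(-1,0)$ with $A/2=(4-b)/6<n-4$. We apply Lemma \ref{mono} on $[0,T)$ with
$$\eps=1,\qquad\beta=|b|(T-t),\qquad\theta=(1-t/T)^{A/|b|}.$$
By \eqref{K}, \eqref{square}, \eqref{lip} and $\|\nabla\psi\|_2^2\le\|\psi\|_2\|\Delta\psi\|_2$, there are $c,C>0$ independent of $T$ such that
$$Y'\le\theta\big(-c\|\Delta\psi\|_2^2+C+C\beta^{-2}\big).$$
As $A/|b|>1$, we have $\int_0^T\theta\beta^{-2}\,dt\le C/T$. Furthermore $Y(0)\le CT$, and $Y\ge\theta M$, which tends to $0$ as $t\to T$. Hence $\int_0^T\theta\|\Delta\psi\|_2^2\,dt\le CT$. Since $\theta\ge2^{-A/|b|}$ on $[0,T/2]$, this proves \eqref{avg}.

\medskip\noindent
{\bf Second step:} Let $\eps\in(0,1]$ and $k=\kappa(x/t)$, and let $\eta$ be as in Lemma \ref{inv}. We claim that for $t\ge1$
\begin{equation}\label{coer}
K(\psi)+\cB_k(\psi)\le-n\eta+C_\eps\,e(t),\qquad e(t):=t^{-1/2}\big(\|\psi\|_{H^2}^2+\|k\psi\|_2^2\big).
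\end{equation}
Choose a real $\chi\in C_c^\infty$ with $\sum_{j\in\mathbb Z^N}\chi(\cdot-j)^2=1$. Put
$$\chi_j=\chi(x/\sqrt t-j),\qquad\psi_j=\chi_j\psi,\qquad k_j=\kappa(j/\sqrt t).$$
Then $\sum\|\psi_j\|_2^2=\|\psi\|_2^2$. The sums $\sum\|\nabla\psi_j\|_2^2$ and $\sum\|\Delta\psi_j\|_2^2$ equal $\|\nabla\psi\|_2^2$ and $\|\Delta\psi\|_2^2$ up to $O(e(t))$. The triangle inequality in $L^q$ gives $\sum\|\psi_j\|_{2q}^2\ge\|\psi\|_{2q}^2$. Since $\sum\chi_j\nabla\chi_j=0$,
$$\Big|\cB_k(\psi)-\sum\cB_k(\psi_j)\Big|\le Ct^{-1}\|k\psi\|_2\|\nabla\psi\|_2 .$$
On the support of $\chi_j$ we have $|x/t-j/\sqrt t|\le Ct^{-1/2}$, so \eqref{lip} yields
$$|\cB_k(\psi_j)-\cB_{k_j}(\psi_j)|\le C_\eps t^{-1/2}\big(\|\psi_j\|_{H^2}^2+\|k\psi_j\|_2^2\big).$$

Let $\tau=W_*/W(\psi(t))$. By Lemma \ref{inv}, $1-\tau\ge\eta/(W_*+\eta)$. By \eqref{sob}, $\tau^{1/q}S\|\psi\|_{2q}^2=qW_*$. We apply \eqref{varin} to each pair $(k_j,\psi_j)$ with this $\tau$, and sum over $j$:
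$$
\frac{1-\tau}n\Big(4\|\Delta\psi\|_2^2+2\mu\|\nabla\psi\|_2^2+\cB_k(\psi)\Big)\le\cL(\psi)-qW_*+C_\eps e(t).
$$
Conservation of $E_\omega$ gives $\cL(\psi)-qW_*=(1-\tau)W(\psi)-\eta$. Dividing by $(1-\tau)/n$, we obtain \eqref{coer}.

\medskip\noindent
{\bf Third step:} Fix $\eps$ with $4\eps C_0<n\eta$, and apply Lemma \ref{mono} with $\beta=t$, $b=A=1$ and $\theta=1/t$. By \eqref{coer} there is $t_0\ge1$ such that $Y=M/t+V$ satisfies
$$Y'(t)\le t^{-1}\big(-n\eta+4\eps\|\psi(t)\|_{H^2}^2\big)\qquad\text{for }t\ge t_0 .$$
Integrating by parts in \eqref{avg}, we get $\int_{t_0}^Tt^{-1}\|\psi\|_{H^2}^2\,dt\le C_0(1+\log T)$. Hence $Y(T)\to-\infty$ as $T\to\infty$. On the other hand, $M'=K(\psi)$, \eqref{K} and \eqref{avg} give $M(T)\ge-CT$. As $V\geq0$, we get $Y(T)\ge-C$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A ground state $u$ satisfies $\cL(u)=\|u\|_{2q}^{2q}$ and $Q(u)=0$. Therefore $E_\omega(su)<d_\omega$ and $Q(su)<0$ for every $s>1$. These conditions are open in $H^2$, so $u$ is a limit of functions $u_0\in C_c^\infty(\R^N)$ satisfying \eqref{hyp}. Theorem \ref{crit} applies to each of them.
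\end{proof}

\begin{proof}[Proof of Theorem \ref{radial}]
If $N\sigma>14/3$ we use Theorem \ref{main}. Otherwise $\sigma\le7/3<4$. The result is then \cite[Theorem 1.1]{BCGJ} if $(\mu,N\sigma)\ne(0,4)$, and \cite[Corollary 1.2]{LD} if $(\mu,N\sigma)=(0,4)$.
\end{proof}

\section{Proof of Theorem \ref{tw}}\label{s4}

Here $N=1$, $\mu=0$ and $\omega=1$. The function $e^{it}u(x-vt)$ solves \eqref{nls} if
\begin{equation}\label{ode}
u''''+u+ivu'=|u|^{2\sigma}u .
\end{equation}
For small $v$ the origin is a hyperbolic equilibrium of \eqref{ode}, so solutions in $H^4(\R)$ decay exponentially. With $P(u)=\im\int\bar uu'$, Lemma \ref{ident} gives $K(u)=vP(u)$. By \eqref{K}, this reads
\begin{equation}\label{vP}
2\sigma E_0(u)=vP(u)+(\sigma-4)\|u''\|_2^2 .
\end{equation}
We shall find solutions with $vP(u)<0$ and $\sigma$ near $4$. Unless stated otherwise, $\sigma=4$ and $v=0$. Let $\lambda=e^{i\pi/4}$.

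\medskip\noindent
{\bf First step:} {\it Choice of a ground state.}
Let $u$ be a nontrivial real $H^4$ solution of $u''''+u=u^9$ near $-\infty$. It lies on the two-dimensional unstable manifold of the origin, so that
\begin{equation}\label{tail}
u^{(j)}(y)=2\re\big(B\lambda^je^{\lambda y}\big)+O(e^{\sqrt2y})\quad\text{as }y\to-\infty,\qquad0\le j\le3 .
\end{equation}
The number $B\in\mathbb C\setminus\{0\}$ is a continuous coordinate on this manifold. Thus $\Theta(u)=\arg B-\log|B|\in\R/2\pi\mathbb Z$ is invariant under translations and determines $u$ up to translation. Let $\mathcal G$ be the set of real ground states modulo translations. It is compact, and nonempty by Lemma \ref{phase}. So $\Theta$ is a homeomorphism of $\mathcal G$ onto its image.

We claim that $\int u\ne0$ on $\mathcal G$. Let $u^\sharp$ be the real function with Fourier transform $|\hat u|$. Then $\cL(u^\sharp)=\cL(u)$, and $\|u^\sharp\|_{10}\ge\|u\|_{10}$ by Plancherel's theorem (cf.\ \cite{BoLe,LeSo}). Hence $u^\sharp$ is a ground state. By its equation, $|\hat u(0)|$ is a positive multiple of the ninefold convolution of $|\hat u|$ at $0$. This is positive, since $\hat u$ is analytic and so vanishes only on a null set.

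The function $u\mapsto\int u=\int u^9$ is continuous, odd and nonzero on $\mathcal G$, so $\mathcal G$ is disconnected. Therefore $\Theta(\mathcal G)$ is a proper closed subset of the circle. We fix a real ground state $U$ such that $\Theta(U)$ is a boundary point of $\Theta(\mathcal G)$.

\medskip\noindent
{\bf Second step:} {\it The linearized operator.}
The operator $\mathcal Af=f''''+f-U^8f-8U^8\re f$ is self-adjoint for $\langle\cdot,\cdot\rangle$ and Fredholm. Minimality of $U$ gives $\cL(w)\ge9\int U^8w^2$ for real $w$ with $\int U^9w=0$. So the imaginary elements of $\ker\mathcal A$ are the multiples of $iU$. The real elements solve a linear equation whose solutions decaying at $-\infty$ form a plane. Hence $\ker\mathcal A$ has a basis consisting of $U_1=U'$, $U_2=iU$ and at most one more real function $U_3$. If there is no $U_3$, the index $3$, the parameter $\zeta$ and the rest of this step are to be omitted, with $U_\zeta=U$ and $a_1=0$.

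Choose $Z_j\in C_c^\infty$, with $Z_1,Z_3$ real and $Z_2$ imaginary, such that $\langle Z_j,U_i\rangle=\delta_{ij}$ and $\langle Z_j,U\rangle=0$. The implicit function theorem gives real $U_\zeta\in H^4$ and $a_1(\zeta),a_3(\zeta)\in\R$, analytic for small $\zeta$, with $U_0=U$ and
$$
U_\zeta''''+U_\zeta-U_\zeta^9=a_1Z_1+a_3Z_3,\qquad\langle U_\zeta,Z_1\rangle=0,\qquad\langle U_\zeta,Z_3\rangle=\zeta .
$$
Note that $\frac d{d\zeta}E_1(U_\zeta)=a_3(\zeta)$.

Suppose that $a_3\equiv0$. Testing the equation with $U_\zeta'$ gives $a_1\equiv0$, so all the $U_\zeta$ are ground states. No two of them are translates of each other, since such a translation would be small and $\langle U_\zeta,Z_1\rangle=0$ then forces it to vanish. So $\zeta\mapsto\Theta(U_\zeta)$ is continuous and injective, and $\Theta(U)$ is interior to $\Theta(\mathcal G)$. This contradicts the choice of $U$.

Thus $a_3=c\zeta^j+O(\zeta^{j+1})$ with $c\ne0$ and $j\ge1$. Since $\langle E_1'(U_\zeta),U_\zeta\rangle=\zeta a_3$,
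$$d_1\le\max_{s>0}E_1(sU_\zeta)=E_1(U_\zeta)+O(\zeta^2a_3^2)=d_1+\frac c{j+1}\zeta^{j+1}+O(\zeta^{j+2}).$$
Hence $j$ is odd, and $a_3(\zeta_0)a_3(-\zeta_0)<0$ for all small $\zeta_0>0$.

\medskip\noindent
{\bf Third step:} {\it Two pulses.}
For $\phi\in\R$ and large $l$, let
$$\cT f(x)=e^{i\phi}f(x-l)+e^{-i\phi}\bar f(-x-l).$$
Among the functions with $u(-x)=\overline{u(x)}$, we look for $u=\cT U_\zeta+w$ and real $c_j$ such that
\begin{equation}\label{LS}
u''''+u+ivu'-|u|^{2\sigma}u=\sum c_j\cT Z_j,\qquad\langle w,\cT Z_j\rangle=0\ \text{ for all }j.
\end{equation}
Since $|U_\zeta(y)|\le Ce^{-|y|/\sqrt2}$, the choice $w=0$, $c_j=a_j(\zeta)$ (with $a_2=0$) solves \eqref{LS} up to $O(e^{-\sqrt2l})$ in $L^2$.

The linearization in $(w,c)\in H^4\times\R^3$ at this point has index zero. Its inverse is uniformly bounded for small $\zeta$ and large $l$. Otherwise there would be a normalized sequence $(w,c)$, with $\zeta\to0$ and $l\to\infty$, whose images tend to zero. A weak limit $(f,c)$ of $(e^{-i\phi}w(\cdot+l),c)$ satisfies $\mathcal Af=\sum c_jZ_j$ and $\langle f,Z_j\rangle=0$, so it vanishes. By symmetry and local compactness the potential terms then tend to zero in $L^2$. Hence $w\to0$ in $H^4$, a contradiction.

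The contraction principle now gives, for $|\zeta|\le\zeta_0$ small and $l$ large, a solution of \eqref{LS} with
\begin{equation}\label{rem}
\|w\|_{H^4}+\sum|c_j-a_j(\zeta)|\le Ce^{-\sqrt2l}.
\end{equation}
On any compact set of parameters $(\zeta,\phi,l)$, it extends continuously to $(v,\sigma)$ near $(0,4)$.

Introduce
$$
H=\re(\bar u'u''')-\tfrac12|u''|^2+\tfrac12|u|^2-\tfrac1{2q}|u|^{2q},\qquad J=\im(\bar uu'''-\bar u'u'')+\tfrac v2|u|^2 .
$$
Multiplying \eqref{LS} by $\bar u'$ and by $\overline{iu}$, and integrating the real parts over $(0,\infty)$, we get
$$
-H(0)=\sum c_j\langle e^{i\phi}Z_j(\cdot-l),u'\rangle,\qquad-J(0)=\sum c_j\langle e^{i\phi}Z_j(\cdot-l),iu\rangle .
$$
The matrix of the coefficients of $c_1,c_2$ is close to the identity. Consequently $u$ solves \eqref{ode} as soon as
\begin{equation}\label{red}
c_3=H(0)=J(0)=0 .
\end{equation}

\medskip\noindent
{\bf Fourth step:} {\it The reduced equations.}
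Let $B(\zeta)$ be the coefficient of $U_\zeta$ in \eqref{tail}, and let $z=B(\zeta)e^{-\lambda l}$. Then $|z|^2$ is comparable to $e^{-\sqrt2l}$. By \eqref{tail} and \eqref{rem},
$$u^{(j)}(0)=2\big(e^{i\phi}+(-1)^je^{-i\phi}\big)\re(\lambda^jz)+O(|z|^2),\qquad 0\le j\le3.$$
Substituting, we find
$$H(0)=8\cos2\phi\,\re(z^2)+O(|z|^3),\qquad J(0)=8\sin2\phi\,\re(\lambda^3z^2)+O(|z|^3).$$
Next, \eqref{rem} gives
$$P(u)=2\sin2\phi\int U_\zeta'(x-l)U_\zeta(-x-l)\,dx+O(|z|^2).$$
The region $|x|>l$ and the remainders in \eqref{tail} contribute $O(|z|^2)$. On $|x|\le l$ the leading part of the integrand is $2\re(\lambda z^2)+2|z|^2\re(\lambda e^{i\sqrt2x})$. Therefore
$$P(u)=8l\sin2\phi\,\re(\lambda z^2)+O(|z|^2).$$

For a large integer $m$, define $l$ by $\sqrt2\,l=2\pi m+\frac\pi4+2\arg B(\zeta)-\vartheta$, so that $\arg(\lambda z^2)=\vartheta$. Let $(\zeta,\phi,\vartheta)$ vary in the box
$$|\zeta|\le\zeta_0,\qquad\pi/8\le\phi\le3\pi/8,\qquad|\vartheta|\le\pi/8 .$$
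As $m\to\infty$, uniformly on this box,
\begin{gather*}
c_3\to a_3(\zeta),\qquad\frac{H(0)}{8|z|^2}\to\cos2\phi\,\cos(\vartheta-\tfrac\pi4),\\
\frac{J(0)}{8|z|^2}\to-\sin2\phi\,\sin\vartheta,\qquad\frac{P(u)}{8l|z|^2}\to\sin2\phi\,\cos\vartheta .
\end{gather*}
Fix $m$ large. Then $c_3$, $H(0)$ and $J(0)$ take strictly opposite signs on the two faces where, respectively, $\zeta$, $\phi$ and $\vartheta$ is extremal. Moreover $P(u)>P_0$ and $\|u''\|_2<C$ on the box, for some $P_0,C>0$.

These strict inequalities persist for $(v,\sigma)$ near $(0,4)$. For all such $(v,\sigma)$, the Poincar\'e--Miranda theorem gives a solution of \eqref{red}, and hence a solution of \eqref{ode} with $P(u)>P_0$. We fix a small $v<0$. By \eqref{vP}, $E_0(u)<0$ for all $\sigma$ close enough to $4$. \qed

\end{document}
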